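\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Leb}{Leb}

\title{Sharp noise sensitivity of eigenvectors of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We resample $k$ randomly chosen entries of a real or complex $n\times n$ matrix with centred i.i.d.\ entries. Up to factors $n^{o(1)}$, we determine how well the new eigenvectors can be predicted from the old matrix, for every $k$ and uniformly in the spectrum. Memory is lost at $k\approx n/(1-|\sigma|^2)$ for an eigenvalue $\sigma$ inside the unit disk, and at $k\approx n^{3/2}$ at the edge. Above this threshold a new eigenvector is almost orthogonal to all the old ones. This is the non-Hermitian counterpart of a theorem of Bordenave, Lugosi and Zhivotovskiy. The main tool is a relative bound on quadratic forms of the Hermitised resolvent, proved along a flow that switches on the entries one at a time.
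\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $n\times n$ matrix whose entries are i.i.d., centred and of variance $1/n$. Let $X'$ be obtained by resampling each entry independently with probability $p$, so that about $k=pn^2$ entries are redrawn. How large must $k$ be for the eigenvectors of $X'$ to forget those of $X$? This is a question of \emph{noise sensitivity} in the sense of Benjamini, Kalai and Schramm \cite{BKS}.

For Hermitian matrices the answer is known. Bordenave, Lugosi and Zhivotovskiy \cite{BLZ} proved that the top eigenvector of a Wigner matrix has threshold $k=n^{5/3+o(1)}$. Their result was extended to sparse matrices in \cite{BL}, and other eigenvectors and variance profiles are treated in \cite{ZK}. These proofs build on Chatterjee's link between superconcentration and chaos \cite{Cha}, and they follow an eigenvalue with a fixed label.

Non-Hermitian eigenvalues move past each other, and their speed is governed by the heavy-tailed \emph{diagonal overlap} $\mathcal O$, the square of the eigenvalue condition number \cite{CM,BD}. Near a point $z$ its typical size is
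\begin{equation}\label{eq:omega}
\omega(z):=\sqrt n+n\kappa(z),\qquad \kappa(z):=(1-|z|^2)_+ .
\end{equation}
First order perturbation theory suggests that resampling moves an eigenvalue by $\sqrt{p\mathcal O/n}$. This reaches the spacing $n^{-1/2}$ when $p\,\omega\approx1$.

We prove that this is the threshold, for general entries and in both symmetry classes. With very high probability, \emph{all} pairs of unit eigenvectors $r$ of $X$ and $r'$ of $X'$ satisfy
\begin{equation}\label{eq:intro}
|\langle r,r'\rangle|^2\le\frac{n^\xi}{\mathcal D(\sigma')},\qquad
\mathcal D(z):=1+np\,\big(p+\kappa(z)\big),
\end{equation}
where $\sigma'$ is the eigenvalue of $r'$ and $\xi>0$ is arbitrary. The same bound holds with $r$ replaced by any vector computed from $X$ and the positions of the resampled entries. In this form it is optimal for every $p$ and every $\sigma'$, because $r'$ is close to a predictable subspace of dimension $n^\xi\mathcal D(\sigma')$. Below the threshold we show that well-conditioned eigenvectors do not move.

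We now explain the proof of \eqref{eq:intro}. As in Cipolloni, Erd\H os and Xu \cite{CEXo}, we regard an eigenvector as a null vector of $X-z$ and dominate it by the Hermitised resolvent, uniformly in $z$. The usual next step would be a two-resolvent local law for the pair $(X,X')$. However, the noise is not Gaussian, it may be very sparse, and its variance profile is correlated with the entries that were kept.

Instead, we freeze a vector $v$, delete the resampled entries from $X'$, and put them back in random order. If the spectral parameter follows a characteristic, the quadratic form of the resolvent at $v$ is almost a martingale. We estimate each of its jumps \emph{relative to the form itself}, so nothing needs to be known about $v$. The only inputs are the entrywise local law and the row and column counts of the resampled set. In particular, \eqref{eq:intro} requires no Green function comparison. Controlling quadratic forms along Brownian characteristics is a known device, see \cite{BHY,vSW1}, and a version for non-Gaussian entries appears in \cite{vSW2}.

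We finish with related work. For a single matrix, $p=0$, the optimal decay of $|\langle r,r'\rangle|$ in the distance between the eigenvalues is proved in \cite{CEXo}. We use that work to obtain a joint decay in distance and in $p$. For the complex Ornstein--Uhlenbeck dynamics, Bourgade, Cipolloni and Huang \cite{BCH} identify space-time correlations of linear statistics and, at equilibrium and in the bulk, of diagonal overlaps. See also \cite{FL} for parametric correlations of eigenvalues and \cite{CEK} for the minor process. The noise sensitivity of the spectral radius of the complex Ginibre ensemble is studied in \cite{Gin}. We are not aware of an earlier resampling threshold for non-Hermitian eigenvectors.

\subsection*{Conventions and notations}
The relations $\lesssim$ and $\asymp$ hide constants independent of $n$. An event holds \emph{with very high probability} if it fails with probability at most $n^{-D}$, for each fixed $D$ and all large $n$. We write $A\prec B$ if, for each fixed $\xi>0$, the bound $A\le n^\xi B$ holds with very high probability. Eigenvectors are right eigenvectors of unit length; statements on left eigenvectors follow by transposition. The closed disk with centre $z$ and radius $\ell$ is $D(z,\ell)$, and $\Leb$ denotes area.

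\section{Main results}

The entries of $X$ are independent copies of $n^{-1/2}\chi$, where $\chi$ is real or complex.

\begin{assumption}\label{ass}
The law of $\chi$ does not depend on $n$. It has mean zero, $\E|\chi|^2=1$ and finite moments of all orders. In the complex case $\E\chi^2=0$.
\end{assumption}

Let $\widetilde X$ be an independent copy of $X$, and let $U_{ab}$ be independent uniform variables on $[0,1]$. For $p=p_n\in[0,1]$ put $S:=\{(a,b):U_{ab}\le p\}$. The matrix $X'$ agrees with $\widetilde X$ on $S$ and with $X$ elsewhere. Recall $\omega$ and $\mathcal D$ from \eqref{eq:omega} and \eqref{eq:intro}, and note that $\mathcal D\ge p\,\omega$.

\begin{theorem}\label{thm:main}
Fix $\epsilon,C>0$ and let Assumption~\ref{ass} hold. Each of the following holds with very high probability, simultaneously for all eigenpairs $(\sigma,r)$ of $X$ and $(\sigma',r')$ of $X'$.
\begin{enumerate}
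\item[(i)] Let $\mathcal V$ be a family of at most $n^C$ unit vectors that is a measurable function of $(X,S)$. Then
\[
\max_{v\in\mathcal V}|\langle v,r'\rangle|^2\le\frac{n^\epsilon}{\mathcal D(\sigma')} .
\]
\item[(ii)] We have $|\langle r,r'\rangle|^2\le n^\epsilon/\mathcal D(\sigma')$. If $|\sigma|^2,|\sigma'|^2\le1-p$, then
\begin{equation}\label{eq:joint}
|\langle r,r'\rangle|^2\le\frac{n^\epsilon}{\mathcal D(\sigma')+n|\sigma-\sigma'|^2}.
\end{equation}
\item[(iii)] There are subspaces $\mathcal E_z\subset\C^n$, determined by $(X,S)$ and taking at most $n^{21}$ values as $z$ varies, such that
\[
\dim\mathcal E_{\sigma'}\le n^\epsilon\,\mathcal D(\sigma'),\qquad \operatorname{dist}(r',\mathcal E_{\sigma'})=o(1).
\]
\end{enumerate}
\end{theorem}

Part (iii) shows that (i) is optimal. Indeed, if $\mathcal V$ contains an orthonormal basis of every $\mathcal E_z$, then each $r'$ has squared overlap at least $n^{-\epsilon}/(2\mathcal D(\sigma'))$ with some $v\in\mathcal V$.

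Below the threshold one expects each eigenvector to stay in place. This cannot hold for a nearly degenerate eigenvalue, so we need a condition. Let $\lambda^z$ be the smallest singular value of $X-z$. Its natural scale is
\[
\eta_*(z):=(n\,\omega(z))^{-1/2},
\]
which is of order $n^{-1}$ in the bulk and $n^{-3/4}$ at the edge. We call an eigenvalue $\sigma$ of $X$ \emph{$\epsilon$-regular} if there is a disk $D_\sigma$, centred at $\sigma$ and of radius at most $n^{-1/2}$, with two properties: it contains exactly one eigenvalue, counted with algebraic multiplicity, and $\lambda^z\ge n^{-\epsilon}\eta_*(\sigma)$ on its boundary.

\begin{theorem}\label{thm:stab}
Fix $0<\epsilon\le1/20$ and let Assumption~\ref{ass} hold. With very high probability, for every $\epsilon$-regular eigenvalue $\sigma$ with $p\,\omega(\sigma)\le n^{-10\epsilon}$ and every disk $D_\sigma$ as above, $X'$ has exactly one eigenvalue in $D_\sigma$. The corresponding eigenvectors satisfy $|\langle r,r'\rangle|\ge1-2n^{-\epsilon}$.
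\end{theorem}

We verify regularity in the two cases of main interest. An eigenvalue is \emph{isolated} if it is simple and no other eigenvalue lies within distance $n^{-1/2}/\log n$. Eigenvalues are labelled by decreasing modulus.

\begin{corollary}\label{cor}
Fix small $c>0$ and put $k=pn^2$.
\begin{enumerate}
\item[(a)] \emph{Bulk.} If $k\ge n^{1+c}$, then $|\langle r,r'\rangle|^2\prec n/k$ for all pairs with $|\sigma'|\le1-c$. If $k\le n^{1-c}$, then with probability $1-o(1)$ all but $o(n)$ of the isolated eigenvalues of $X$ have an eigenvector whose overlap with some eigenvector of $X'$ is $1-o(1)$.
\item[(b)] \emph{Top eigenvector.} If $k\ge n^{3/2+c}$, then $|\langle r,r'\rangle|^2\prec n^3/k^2$ for all pairs, in particular for $r_1,r_1'$. If $k\le n^{3/2-c}$ and $\chi$ is complex with a bounded density, then $|\langle r_1,r_1'\rangle|\to1$ in probability.
\end{enumerate}
\end{corollary}

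\begin{remark}
The results also hold when exactly $k$ uniformly chosen entries are resampled. For $p=k/n^2$ the event $|S|=k$ has probability at least $(n^2+1)^{-1}$, so we may condition on it in both theorems. Corollary~\ref{cor} uses only these theorems and properties of a single matrix.
\end{remark}

\begin{remark}
Under the hypotheses of the bulk universality theorems \cite{MO,DY}, all but $o(n)$ eigenvalues are isolated. Indeed, for almost every $|z|<1$ the convergence of the one- and two-point functions shows that $D(z,n^{-1/2})$ contains at least $1-o(1)$ isolated eigenvalues on average. It remains to integrate in $z$ and use Fatou's lemma.

We do not verify regularity between the bulk and the edge, or for the top eigenvalue of a real matrix. There the unconditional lower bound on the threshold is Theorem~\ref{thm:main}(iii).
\end{remark}

\section{Proof strategy: resolvents along the resampling}

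Section~\ref{sec:known} collects the known inputs, and Section~\ref{sec:new} states the new estimates. The main results are deduced from them in Section~\ref{sec:proofs}.

\subsection{Local laws}\label{sec:known}
For $z\in\C$ and $\eta>0$ write $A=X-z$ and
\[
G^z(\eta):=\begin{pmatrix}-\ii\eta&A\\A^*&-\ii\eta\end{pmatrix}^{-1},\qquad
K^z(\eta):=\frac{\eta}{A^*A+\eta^2},\qquad \Pi^z(\eta):=\eta K^z(\eta).
\]
A subscript indicates that $X$ is replaced by another matrix. The lower right block of $G^z$ is $\ii K^z$. We have $0\le\Pi^z\le1$ and $\|\Pi^z\|=\eta^2/((\lambda^z)^2+\eta^2)$, and $\Pi^z$ is $\eta^{-1}$-Lipschitz in $z$. If $Xr=\sigma r$, then $\Pi^\sigma r=r$. Hence
\begin{equation}\label{eq:dom}
rr^*\le\Pi^z(\eta)+n^{-8}\qquad\text{if }|z-\sigma|\le n^{-10},\quad \eta\ge n^{-2}.
\end{equation}

Let $\mu=\mu^z(\eta)\in(0,1]$ be the unique positive solution of
\begin{equation}\label{eq:mde}
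\mu=\frac{\eta+\mu}{(\eta+\mu)^2+|z|^2}.
\end{equation}
Let $M$ be the $2n\times2n$ matrix with diagonal blocks $\ii\mu$ and off-diagonal blocks $-z\mu/(\eta+\mu)$ and $-\bar z\mu/(\eta+\mu)$, all multiples of the identity. For $\eta\le1$ and bounded $z$,
\begin{equation}\label{eq:mu}
\mu\asymp\eta^{1/3}+\kappa(z)^{1/2}\quad(|z|\le1),\qquad
\mu\asymp\frac{\eta}{|z|^2-1+\eta^{2/3}}\quad(|z|>1).
\end{equation}

Parts (a) and (b) below come from \cite{BYY,AEK,CEXr}. They are collected, together with \eqref{eq:mu}, in \cite[Section 3]{CEXo}. Part (c) is \cite[Theorem 3.5 and Lemma 3.3]{CEXo}.

\begin{theorem}\label{thm:ll}
There is $\tau>0$ such that the following hold for $|z|\le1+\tau$, $n^{-2}\le\eta\le1$ and any fixed $\epsilon>0$. The estimates depend on $\chi$ only through bounds on its moments.
\begin{enumerate}
\item[(a)] $\max_{ij}|G_{ij}-M_{ij}|\prec\sqrt{\mu/(n\eta)}+1/(n\eta)$, and $|\Tr K-n\mu|\prec1/\eta$.
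\item[(b)] With very high probability $|\sigma_1|\le1+n^{-1/2+\epsilon}$, and $\lambda^z\gtrsim(|z|^2-1)^{3/2}$ if $|z|^2-1\ge n^{-1/2+\epsilon}$.
\item[(c)] If $|z_i|\le1$ and $n\eta_i\mu_i\ge n^\epsilon$ for $i=1,2$, where $\mu_i=\mu^{z_i}(\eta_i)$, then
\[
\Tr K^{z_1}(\eta_1)K^{z_2}(\eta_2)\prec\frac{n\mu_1\mu_2}{|z_1-z_2|^2}.
\]
\end{enumerate}
\end{theorem}

By Lipschitz continuity and a union bound, (a) holds simultaneously in $z$ and $\eta$. In particular $\Tr\Pi^z(\eta)\prec1$ whenever $\eta\le\eta_*(z)$. By \eqref{eq:dom}, every eigenspace of $X$ therefore has dimension $\prec1$.

\subsection{Two estimates along the resampling}\label{sec:new}
Fix a constant $p_0>0$ that is small compared with $\tau$, and put $q:=\min\{p,p_0\}$. For $0\le s\le q$ let $S_s:=\{(a,b):U_{ab}\le s\}$, and let $X'_s$ be $X'$ with the entries in $S_s$ set to zero. Thus $X'_0=X'$. We write $Y:=X'_q$. If $p\le p_0$, then $Y$ is the common part of $X$ and $X'$.

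The matrix $X'_s/\sqrt{1-s}$ has normalised i.i.d.\ entries with uniformly bounded moments. So Theorem~\ref{thm:ll} applies to $X'_s$ after rescaling. The role of $\mu$ is played by the positive solution $\mu_s(\eta)$ of
\begin{equation}\label{eq:mdes}
\mu_s=\frac{\eta+(1-s)\mu_s}{(\eta+(1-s)\mu_s)^2+|z|^2},
\end{equation}
and \eqref{eq:mu} gives $\mu_s(\eta)\lesssim\eta^{1/3}+\kappa(z)^{1/2}$. Part (a) holds simultaneously in $s$. Indeed, with probability $1-O(n^{-D})$ the $U_{ab}$ are $n^{-D-4}$-separated, and then every value of $X'_s$ is attained on a deterministic grid of polynomial size.

Fix a small $\delta>0$. For $|z|\le1+n^{-1/2+\delta/2}$ choose $\eta=\eta(z)$ and $\mu=\mu^z(\eta)$ with
\begin{equation}\label{eq:eta}
n\eta\mu=n^\delta,\qquad\text{and put}\qquad\eta_s:=\eta+s\mu .
\end{equation}
By \eqref{eq:mu} we have $n^{\delta-1}\le\eta\lesssim n^\delta\eta_*(z)$. Comparing \eqref{eq:mde} with \eqref{eq:mdes} gives the defining property of a characteristic:
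\begin{equation}\label{eq:char}
\mu_s(\eta_s)=\mu\qquad(0\le s\le q).
\end{equation}

\begin{proposition}\label{prop:flow}
Let $z$ and $\eta$ be as in \eqref{eq:eta}. For every unit vector $v$ that is a measurable function of $(X,S,Y)$,
\[
v^*K^z_{X'}(\eta)v\prec v^*K^z_Y(\eta_q)v ,
\]
uniformly in $z$, $p$ and the choice of $v$.
\end{proposition}

The second estimate concerns scales below $\eta_*$. Suppose that $p\le p_0$. Join $Y$ to $X'$ by the piecewise linear path through the successive values of $X'_s$, and join $Y$ to $X$ in the same way. Let $\Gamma$ be the resulting path from $X$ to $X'$.

\begin{proposition}\label{prop:short}
Write $\psi:=(n\eta)^{-1}$. Simultaneously for all $|z|\le1+\tau/2$ and $n^{-5/4}\le\eta\le\eta_*(z)$ with $np\psi^2\le1$,
\[
\sup_{Z\in\Gamma}\|\Pi^z_Z(\eta)-\Pi^z_Y(\eta)\|\prec(\sqrt{np}+n^{-1/2})\,\psi .
\]
\end{proposition}

The last statement involves only $X$. It is proved in Appendix~\ref{app}.

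\begin{proposition}\label{prop:reg}
Fix $0<\epsilon\le1/20$. With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item[(a)] All but $o(n)$ of the isolated eigenvalues are $\epsilon$-regular.
\item[(b)] If $\chi$ is complex with a bounded density, then $|\sigma_1|-|\sigma_2|>n^{-1/2}/\log n$, and $\sigma_1$ is $\epsilon$-regular with a disk of radius $2n^{-1/2-\epsilon/5}$.
\end{enumerate}
\end{proposition}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ small compared with $\epsilon$. Let $\mathcal N$ be an $n^{-10}$-net of the disk $|z|\le1+n^{-1/2+\delta/2}$ with $O(n^{20})$ points, chosen to contain such a net of the disk $|z|^2\le1-p$. Given $(\sigma',r')$, let $z\in\mathcal N$ be a nearest point to $\sigma'$ and put $\kappa=\kappa(z)$. Then $\mathcal D(z)\asymp\mathcal D(\sigma')$. By \eqref{eq:dom}, Proposition~\ref{prop:flow} and a union bound over $\mathcal N\times\mathcal V$,
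\begin{equation}\label{eq:key}
|\langle v,r'\rangle|^2\prec\eta\,v^*K_Y^z(\eta_q)v+n^{-8}\qquad(v\in\mathcal V).
\end{equation}

\emph{Part (i).} We may assume $p>0$, and we use $q\asymp p$. The first term on the right of \eqref{eq:key} is at most $\eta\eta_q/((\lambda_Y^z)^2+\eta_q^2)$. If $\kappa\ge q/2$, then by \eqref{eq:mu} it is at most
\[
\frac{\eta}{q\mu}=\frac{n^\delta}{nq\mu^2}\lesssim\frac{n^\delta}{nq(q+\kappa)} .
\]
Now let $\kappa<q/2$. If $q<n^{-1/2+\delta}$, then $\mathcal D(z)\lesssim n^{2\delta}$ and there is nothing to prove. Otherwise $|z|^2/(1-q)-1\ge q/2$, so $z$ lies outside the spectrum of $Y$. Theorem~\ref{thm:ll}(b) gives $\lambda^z_Y\gtrsim q^{3/2}$. Since $\eta^2\lesssim n^{2\delta-3/2}\le qn^{\delta-1}$, the term is at most a constant times
\[
\frac{\eta^2+qn^{\delta-1}}{q^3}\lesssim\frac{n^\delta}{nq^2}\asymp\frac{n^\delta}{nq(q+\kappa)} .
\]
Together with $|\langle v,r'\rangle|\le1$, this proves (i).

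\emph{Part (ii).} Apply (i) to a family containing an orthonormal basis of each eigenspace of $X$. These spaces have dimension $\prec1$, so the first claim follows.

For \eqref{eq:joint} we may assume $p\le p_0$, since otherwise $\mathcal D\asymp n$. Choose net points $z,w$ in the disk of radius $\sqrt{1-p}$ within $n^{-10}$ of $\sigma',\sigma$, respectively. Let $\hat\eta,\hat\mu,\hat\eta_p$ be the parameters \eqref{eq:eta} at $w$. Apply \eqref{eq:key} to the same family, and then \eqref{eq:dom} to $r$. This gives
\[
|\langle r,r'\rangle|^2\prec\eta\hat\eta\,\Tr K_X^w(\hat\eta)K_Y^z(\eta_p)+n^{-5}.
\]
The eigenvectors of $K_Y^z(\eta_p)$ are functions of $Y$. Apply Proposition~\ref{prop:flow} to each of them, with the roles of $X$ and $X'$ exchanged. Then use Theorem~\ref{thm:ll}(c) for $Y$, and \eqref{eq:char}:
\[
\eta\hat\eta\,\Tr K_X^w(\hat\eta)K_Y^z(\eta_p)\prec\eta\hat\eta\,\Tr K_Y^w(\hat\eta_p)K_Y^z(\eta_p)
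\prec\frac{n\,\eta\mu\,\hat\eta\hat\mu}{|z-w|^2}=\frac{n^{2\delta}}{n|z-w|^2}.
\]
Combined with the first claim, this proves \eqref{eq:joint}.

\emph{Part (iii).} For $z\in\mathcal N$ put $\beta:=n^{4\delta}(p+1/\omega(z))$. If $p>p_0$ or $\beta>1/2$, then $\mathcal D(z)\gtrsim n^{1-8\delta}$ and we take $\mathcal E_z=\C^n$. Otherwise $Y$ is a function of $(X,S)$. Let $\lambda_j$ and $v_j$ be the singular values and right singular vectors of $Y-z$, and set
\[
E:=\beta(\beta+\kappa)^{1/2},\qquad \mathcal E_z:=\operatorname{span}\{v_j:\lambda_j\le E\}.
\]
We extend $\mathcal E_z$ to all $z$ using the nearest net point. We have $\mu_p(E)\lesssim(\beta+\kappa)^{1/2}$ and $n\beta(\beta+\kappa)\gtrsim n^{4\delta}$. So Theorem~\ref{thm:ll}(a) gives, with very high probability,
\begin{equation}\label{eq:count}
\sum_j\frac1{\lambda_j^2+E^2}=\frac{\Tr K_Y^z(E)}{E}\lesssim\frac n\beta .
\end{equation}
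Hence $\dim\mathcal E_z\lesssim nE^2/\beta=n\beta(\beta+\kappa)\lesssim n^{8\delta}\mathcal D(z)$.

Next apply \eqref{eq:key} to the vectors $v_j$. Since $n\eta\eta_p=n\eta^2+pn^\delta\lesssim n^{-2\delta}\beta$, we obtain from \eqref{eq:count}
\[
\sum_{\lambda_j>E}|\langle v_j,r'\rangle|^2\prec\eta\eta_p\sum_{\lambda_j>E}\lambda_j^{-2}+n^{-7}\lesssim n^{-2\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We may assume $p\le n^{-1/2}$. Given $\sigma$, take $\eta=n^{-2\epsilon}\eta_*(\sigma)$. Then $\psi=n^{2\epsilon}\sqrt{\omega(\sigma)/n}$, so $\sqrt{np}\,\psi\le n^{-3\epsilon}$. Also $\eta_*(z)\asymp\eta_*(\sigma)$ on $D_\sigma$. Proposition~\ref{prop:short} gives
\begin{equation}\label{eq:close}
\|\Pi^z_Z-\Pi^z_X\|\le n^{-2\epsilon}\qquad(Z\in\Gamma,\ z\in D_\sigma).
\end{equation}
On $\partial D_\sigma$ regularity gives $\|\Pi_X^z\|\le n^{-2\epsilon}$. Thus $\|\Pi^z_Z\|<1$ there, and no matrix on $\Gamma$ has an eigenvalue on $\partial D_\sigma$. By continuity $X'$ has exactly one eigenvalue $\sigma'$ in $D_\sigma$.

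Let $Q=1-rr^*$. The residue of $(X-z)^{-1}$ at $\sigma$ has range $\C r$, so $Q(X-z)^{-1}$ is holomorphic on $D_\sigma$. By the maximum principle its norm is at most $n^\epsilon/\eta_*(\sigma)$. Since $\Pi^z_X\le\eta^2A^{-1}(A^{-1})^*$ for $z\ne\sigma$, we get $\|Q\Pi_X^zQ\|\le n^{-2\epsilon}$ on all of $D_\sigma$. Finally, $\Pi_{X'}^{\sigma'}r'=r'$ and \eqref{eq:close} imply
\[
(1-n^{-2\epsilon})^{1/2}\le\|(\Pi_X^{\sigma'})^{1/2}r'\|\le|\langle r,r'\rangle|+n^{-\epsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The bounds for large $k$ are cases of Theorem~\ref{thm:main}(ii). For small $k$ take $\epsilon=c/11$. Part (a) then follows from Theorem~\ref{thm:stab} and Proposition~\ref{prop:reg}(a), because $\omega\le2n$.

For (b), note that $\omega(\sigma_1)\le n^{1/2+o(1)}$ with probability $1-o(1)$, since $|\sigma_1|>1$ by \eqref{eq:gumbel} below. Put $\ell=2n^{-1/2-\epsilon/5}$. By Theorem~\ref{thm:stab} and Proposition~\ref{prop:reg}(b), $X'$ has an eigenvalue $\sigma'$ within $\ell$ of $\sigma_1$, and its eigenvector has overlap $1-o(1)$ with $r_1$. Exchanging $X$ and $X'$ gives $|\sigma_1|\ge|\sigma_1'|-\ell$, hence $|\sigma'|\ge|\sigma_1'|-2\ell$. The gap in Proposition~\ref{prop:reg}(b), applied to $X'$, forces $\sigma'=\sigma_1'$.
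\end{proof}

\section{The resampling flow: Proof of Proposition~\ref{prop:flow}}

We condition on $X$, $S$, $S_q$ and $Y$, so that $v$ is fixed, and let $s$ \emph{decrease} from $q$. The pair $(S_s,X'_s)$ is then a Markov process. Each position of $S_s$ is removed at rate $1/s$, and the corresponding entry jumps from $0$ to an independent copy $x$ of $n^{-1/2}\chi$. We study
\[
I_s:=v^*K_{X'_s}^z(\eta_s)v .
\]
The goal is to show that every fixed power of $I_s$ is almost a supermartingale.

Fix $D>0$ and put $s_0=n^{-D-2}$. With probability at least $1-n^{-D}$ the set $S_{s_0}$ is empty, and then $I_0\le2I_{\min\{s_0,q\}}$. So it suffices to treat $s_0\le s\le q$.

\subsection{Good states}
Put $\theta:=n^{-\delta/3}$, $\xi:=\delta/10$ and $d_s:=n^\xi(\sqrt{ns}+1)$. Write $G$ and $K$ for the matrices associated with $X'_s-z$ and $\eta_s$. The state at time $s$ is \emph{good} if:
\begin{enumerate}
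\item[(G1)] $|G_{ij}-\ii\mu\delta_{ij}|\le\theta\mu$ for $|i-j|\ne n$, and $|G_{ij}|\le3$ for $|i-j|=n$;
\item[(G2)] each row and each column contains $ns+O(d_s)$ positions of $S_s$, with implicit constant one;
\item[(G3)] $\|X'_s\|\le n$.
\end{enumerate}
With very high probability all states are good. For (G1) this follows from Theorem~\ref{thm:ll}(a), \eqref{eq:char} and $n\eta_s\mu\ge n^\delta$. Condition (G2) is Bernstein's inequality, and (G3) follows from the moment assumption. In the next two subsections the state is good, and we write $I=I_s$.

Regard $v$ as a vector in the second block of $\C^{2n}$. The block form of $G$ gives
\[
Gv=(y,\ii u),\qquad G^*v=(y,-\ii u),\qquad u:=Kv,\quad y:=\eta_s^{-1}(X'_s-z)Kv .
\]
The spectral theorem gives
\begin{equation}\label{eq:ward}
\|y\|^2+\|u\|^2=\frac I{\eta_s},\qquad \partial_\eta\big(v^*Kv\big)=\|y\|^2-\|u\|^2 .
\end{equation}
For $J\subset\{1,\dots,n\}$, condition (G1) shows that the principal submatrix of $K$ on $J$ has norm at most $\mu(1+\theta|J|)$. Writing $u=K^{1/2}K^{1/2}v$, we conclude that
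\begin{equation}\label{eq:J}
\sum_{b\in J}|u_b|^2\le\mu(1+\theta|J|)\,I .
\end{equation}
This is the estimate that handles a sparse set $S_s$ correlated with $v$.

\subsection{A single jump}
Suppose that the entry $(a,b)$ jumps to $x$, where $|x|\le n^{-1/2+\xi}$. Let $B=n+b$ and $\Delta=xe_ae_B^*+\bar xe_Be_a^*$. The new resolvent satisfies
\begin{equation}\label{eq:res}
\widetilde G=G-G\Delta G+G\Delta\widetilde G\Delta G .
\end{equation}
If $g$ is the $2\times2$ submatrix of $G$ on $\{a,B\}$, then the corresponding submatrix of $\widetilde G$ is $(1+g\Delta)^{-1}g$. By (G1) it equals $\ii\mu+O(\epsilon_{ab})$, where $\epsilon_{ab}:=\theta\mu+\one_{a=b}$. Put $W_{ab}:=|y_a|^2+|u_b|^2$. Since $v^*Gv=\ii I$, identity \eqref{eq:res} yields
\begin{equation}\label{eq:jump}
\widetilde I-I=-2\operatorname{Re}(x\bar y_au_b)+\mu|x|^2\big(|y_a|^2-|u_b|^2\big)+O\big(\epsilon_{ab}|x|^2W_{ab}\big).
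\end{equation}
By \eqref{eq:ward} and \eqref{eq:J} we have $W_{ab}\le I/\eta$ and $|u_b|^2\le2\mu I$. As $n\eta\ge n^\delta$, it follows that $|\widetilde I-I|\lesssim n^{\xi-\delta/2}I$.

Fix an integer $m\ge2$ and expand $\widetilde I^m$ to second order. The first term in \eqref{eq:jump} has mean zero, and its second moment is $O(|y_a|^2|u_b|^2/n)$. The remaining terms have second moment at most a constant times
\[
(\mu^2+\one_{a=b})\frac{W_{ab}^2}{n^2}\le\frac{\epsilon_{ab}W_{ab}I}{n}.
\]
The event $|x|>n^{-1/2+\xi}$ is negligible. Its probability is smaller than any power of $n$, while $\widetilde I\le n$ always and $I\ge n^{-4}$ by (G3). Therefore
\begin{equation}\label{eq:onejump}
\frac{\E_x\widetilde I^m-I^m}{I^m}\le\frac{m\mu}{nI}\big(|y_a|^2-|u_b|^2\big)
+C_m\Big(\frac{\epsilon_{ab}W_{ab}}{nI}+\frac{|y_a|^2|u_b|^2}{nI^2}+n^{-10}\Big).
\end{equation}
We did not use the value of $\E x^2$, so this covers both symmetry classes.

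\subsection{The generator}
As $s$ decreases, $\eta_s$ decreases at speed $\mu$. By \eqref{eq:ward}, the generator $\mathcal L$ of the process satisfies
\[
\mathcal LI^m=-m\mu I^{m-1}\big(\|y\|^2-\|u\|^2\big)+\frac1s\sum_{(a,b)\in S_s}\big(\E_x\widetilde I^m-I^m\big).
\]
By (G2) and \eqref{eq:ward},
\[
\frac1{ns}\sum_{(a,b)\in S_s}\big(|y_a|^2-|u_b|^2\big)=\|y\|^2-\|u\|^2+O\Big(\frac{d_s}{ns}\frac I{\eta_s}\Big).
\]
So the leading term of \eqref{eq:onejump} cancels the motion of $\eta_s$, up to this error. For the other terms we use (G2), \eqref{eq:ward}, and \eqref{eq:J} with $J$ a row of $S_s$:
\begin{align*}
\sum_{(a,b)\in S_s}\epsilon_{ab}W_{ab}&\le\big(\theta\mu(ns+d_s)+1\big)\frac I{\eta_s},\\
\sum_{(a,b)\in S_s}|y_a|^2|u_b|^2&\le\mu\big(1+\theta(ns+d_s)\big)\frac{I^2}{\eta_s}.
\end{align*}
Thus at every good state
\[
\mathcal LI^m\le C_m\Lambda_sI^m,\qquad
\Lambda_s:=\frac{\theta\mu}{\eta_s}+\frac{n^\xi\mu}{\eta_s\sqrt{ns}}+\frac{n^\xi}{ns\,\eta}.
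\]
Since $\eta_s=\eta+s\mu$ and $n\eta\ge n^\delta$,
\[
\int_{s_0}^q\Lambda_s\,\dd s\lesssim\theta\log n+n^\xi\sqrt{\frac\mu{n\eta}}+\frac{n^\xi\log n}{n\eta}=o(1).
\]
Stop the process at the first state that is not good, or at $s_0$, and call the stopping time $T$. Dynkin's formula and Gronwall's inequality show that the conditional expectation of $I_T^m$ is at most $2I_q^m$. By Markov's inequality, $\P(I_T>n^\epsilon I_q)\le2n^{-m\epsilon}$ for each $\epsilon>0$. With very high probability $T=s_0$. As $m$ and $D$ are arbitrary, $I_0\prec I_q$. \qed

\section{Below the threshold: Proof of Proposition~\ref{prop:short}}\label{sec:short}

By symmetry it is enough to consider the path from $Y$ to $X'$. By a net argument we may fix $z$ and $\eta$. Since $\eta\le\eta_*(z)$, we have $\mu_s(\eta)\lesssim\sqrt{\omega(z)/n}\le\psi$. Theorem~\ref{thm:ll}(a) therefore gives, simultaneously for all matrices $X'_s$,
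\begin{equation}\label{eq:entries}
|G_{ij}|\prec\psi+\one_{|i-j|=n},\qquad \eta\|Ge_i\|^2=\eta\|G^*e_i\|^2=\operatorname{Im}G_{ii}\prec\psi .
\end{equation}
As $\psi\le n^{1/4}$, a resolvent expansion shows that \eqref{eq:entries} persists when one entry is changed by $O_\prec(n^{-1/2})$. The matrix $\Pi$ is a block of $-\ii\eta G$. For a derivative $\partial_{ab}^j$ of fixed order $j\ge1$ in the real and imaginary parts of the entry $(a,b)$, we obtain from \eqref{eq:entries}
\begin{equation}\label{eq:der}
\|\partial_{ab}^j\Pi\|_{\HS}\prec\psi\,(\psi+\one_{a=b})^{j-1}.
\end{equation}
Indeed, the derivative is a sum of products $\eta\,G\Delta G\cdots\Delta G$. The two outer resolvents together with $\eta$ contribute $\psi$. Each inner one contributes an entry of the submatrix on $\{a,n+b\}$.

Condition on $Y$ and on all $U_{ab}$. The entries in $S$ are independent and are switched on in a known order. Split each increment of $\Pi$ into its linear part in the new entry and a remainder. The linear parts are martingale differences with values in the Hilbert--Schmidt matrices. We set them to zero once \eqref{eq:entries} fails with a factor $n^\xi$, where $\xi>0$ is arbitrary. This is a predictable condition.

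We have $|S|\prec n^2p+1$, and the number of diagonal positions in $S$ is $\prec np+1$. By \eqref{eq:der} and the Burkholder--Davis--Gundy inequality in Hilbert space, all partial sums of the linear parts are
\[
\prec\psi\sqrt{|S|/n}\prec(\sqrt{np}+n^{-1/2})\psi .
\]
The norms of the remainders add up to
\[
\prec(np+n^{-1})\psi^2+(p+n^{-1})\psi\lesssim(\sqrt{np}+n^{-1/2})\psi,
\]
where we used $np\psi^2\le1$ and $\psi\le n^{1/4}$. An incomplete step along the path contributes $O_\prec(n^{-1/2}\psi)$, again by \eqref{eq:der}. \qed

\appendix

\section{Regular eigenvalues: Proof of Proposition~\ref{prop:reg}}\label{app}

We use the following consequence of Tao and Vu \cite[Theorem 3.2]{TV}, applied with norm exponent arbitrarily close to $1/2$. For each fixed $\alpha>0$, uniformly in $|z|\le2$,
\begin{equation}\label{eq:TV}
\P(\lambda^z\le n^{-1-\alpha})\le n^{-\alpha+o(1)}.
\end{equation}
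The next lemma turns a bound on the area of the pseudospectrum into a pointwise bound.

\begin{lemma}\label{lem:sub}
With probability $1-o(1)$ the following holds for all $|z|\le3/2$, $n^{-1}\le\ell\le1/2$ and $0<\eta\le1$. If $D(z,\ell)$ contains no eigenvalue and
\[
\Leb\{w\in D(z,\ell):\lambda^w\le\eta\}\le\ell^2/\log^2n,
\]
then $\lambda^z\ge\eta/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:TV} and Markov's inequality, with probability $1-o(1)$ the set $F=\{|w|\le2:\lambda^w\le n^{-13}\}$ has area at most $n^{-10}$, and $\|X\|\le n$. Let $\varphi(w)=\log_+(\eta/\lambda^w)$. Since $\lambda^w\ge|\det(X-w)|/\|X-w\|^{n-1}$, the norm of $\varphi$ in $L^2(D(0,2))$ is $O(n\log n)$. Hence $\int_F\varphi\le n^{-3}$. Away from the spectrum $\varphi=\log_+\|\eta(X-w)^{-1}\|$ is subharmonic, so
\[
\varphi(z)\le\frac1{\pi\ell^2}\Big(13\log n\cdot\frac{\ell^2}{\log^2n}+n^{-3}\Big)=o(1).\qedhere
\]
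\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}(a)]
Let $\eta=n^{-1-\epsilon/2}$ and $\ell=n^{-1/2}/(4\log n)$. By \eqref{eq:TV}, with probability $1-o(1)$ the set $\mathcal B=\{|w|\le2:\lambda^w\le\eta\}$ has area at most $n^{-\epsilon/3}$. The disks $D(\sigma,3\ell)$ around isolated eigenvalues have bounded overlap. So all but $O(n^{1-\epsilon/3}\log^4n)$ of them meet $\mathcal B$ in area at most $\ell^2/\log^2n$. For such $\sigma$, Lemma~\ref{lem:sub} gives $\lambda^z\ge\eta/2$ on the circle $|z-\sigma|=2\ell$. This implies $\epsilon$-regularity if $\kappa(\sigma)\ge n^{-\epsilon/2}$. By the circular law, the last condition excludes only $o(n)$ eigenvalues.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}(b)]
We need two published results. Let $\gamma_n=\log n-2\log\log n-\log2\pi$. By \cite[Theorems 2.2 and 2.5]{CEXg}, the points
\begin{equation}\label{eq:gumbel}
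\sqrt{4n\gamma_n}\,(|\sigma_i|-1)-\gamma_n
\end{equation}
converge to a Poisson process of intensity $e^{-x}\dd x$, and their maximum converges to the Gumbel law. This gives the claimed gap. It also shows that, with probability $1-o(1)$, the disk $D(\sigma_1,n^{-1/2}/\log n)$ lies in
\[
\mathcal A:=\big\{|z|>1:\ |n(|z|^2-1)^2-\log n|\le(\log\log n)^2\big\},
\]
an annulus of area at most $n^{-1/2}$.

Second, let $X$ be complex Ginibre and $n^{-1/2}\ll t:=|z|^2-1\ll1$. By \cite[Proposition 2.7]{CESX}, for $y\lesssim1/(nt^2)$,
\[
\P(\lambda^z\le yt^{3/2})\lesssim y^2(nt^2)^{4/3}e^{-nt^2(1+O(t))/2}.
\]
Put $\eta=n^{-3/4-\epsilon/2}$. Integrating over $\mathcal A$, we find for the Ginibre ensemble
\begin{equation}\label{eq:area}
\E\Leb\{z\in\mathcal A:\lambda^z\le n^{\epsilon/10}\eta\}\le n^{-1-4\epsilon/5+o(1)}.
\end{equation}

We transfer this bound by comparing a soft maximum, a method used for extremal statistics in \cite{LLM}. Let $h$ be smooth and nondecreasing, with $h=-1$ on $(-\infty,1/8]$ and $h=0$ on $[1/4,\infty)$. Set
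\[
\mathcal F:=\log\int_{\mathcal A}\exp\Big(\log^2n\cdot h\big(\Tr\Pi^z(\eta)^2\big)\Big)\dd^2z .
\]
If $\lambda^z\le\eta$, then $\Tr(\Pi^z)^2\ge1/4$. If $\lambda^z>n^{\epsilon/10}\eta$, then $\Tr(\Pi^z)^2\le n^{-\epsilon/5}\Tr\Pi^z\le1/8$ with very high probability. Hence
\begin{equation}\label{eq:sandwich}
\Leb\{z\in\mathcal A:\lambda^z\le\eta\}\le e^{\mathcal F}\le\Leb\{z\in\mathcal A:\lambda^z\le n^{\epsilon/10}\eta\}+e^{-\log^2n}.
\end{equation}

Interpolate between the two ensembles as in \cite{KY}, making each entry Gaussian with probability $\vartheta\in[0,1]$. All these matrices have i.i.d.\ entries with uniformly bounded moments. So \eqref{eq:entries} and \eqref{eq:der} hold on $\mathcal A$ with $\psi=n^{-1/4+\epsilon/2}$, and $\|\Pi^z\|_{\HS}\prec1$. Up to powers of $\log n$, the derivatives of $\mathcal F$ are polynomials in averages of derivatives of $h(\Tr(\Pi^z)^2)$, taken against a probability measure on $\mathcal A$. Therefore, if $\phi$ has bounded derivatives up to order three,
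\[
|\partial^3_{ab}\phi(\mathcal F)|\prec\psi^3+\psi\one_{a=b}.
\]
On the exceptional event, $\|G\|\le\eta^{-1}$ bounds these derivatives by a power of $n$.

The derivative of $\E\phi(\mathcal F)$ in $\vartheta$ is the sum over $(a,b)$ of the expected change caused by replacing that entry with a Gaussian. The first two moments agree. By Taylor's formula the sum is at most
\[
n^{o(1)}\,n^{-3/2}(n^2\psi^3+n\psi)=o(1).
\]
Choose $\phi$ to increase from $0$ to $1$ on the unit interval starting at $-(1+\epsilon/2)\log n$. By \eqref{eq:area} and \eqref{eq:sandwich} we have $\E\phi(\mathcal F)=o(1)$ for the Ginibre ensemble, and hence for $X$. Thus, with probability $1-o(1)$,
\[
\Leb\{z\in\mathcal A:\lambda^z\le\eta\}\le3n^{-1-\epsilon/2}.
\]
Now apply Lemma~\ref{lem:sub} with $\ell=n^{-1/2-\epsilon/5}$. On the circle $|z-\sigma_1|=2\ell$ it gives $\lambda^z\ge\eta/2\ge n^{-\epsilon}\eta_*(\sigma_1)$. By the gap, this circle encloses no eigenvalue other than the simple eigenvalue $\sigma_1$.
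\end{proof}

\begin{thebibliography}{99}
\bibitem{AEK} J. Alt, L. Erd\H os, T. Kr\"uger, \emph{Spectral radius of random matrices with independent entries}, Probab. Math. Phys. 2 (2021).
\bibitem{BKS} I. Benjamini, G. Kalai, O. Schramm, \emph{Noise sensitivity of Boolean functions and applications to percolation}, Publ. Math. IH\'ES 90 (1999).
\bibitem{BL} C. Bordenave, J. Lee, \emph{Noise sensitivity for the top eigenvector of a sparse random matrix}, Electron. J. Probab. 27 (2022).
\bibitem{BLZ} C. Bordenave, G. Lugosi, N. Zhivotovskiy, \emph{Noise sensitivity of the top eigenvector of a Wigner matrix}, Probab. Theory Related Fields 177 (2020).
\bibitem{BCH} P. Bourgade, G. Cipolloni, J. Huang, \emph{Fluctuations for non-Hermitian dynamics}, arXiv:2409.02902.
\bibitem{BD} P. Bourgade, G. Dubach, \emph{The distribution of overlaps between eigenvectors of Ginibre matrices}, Probab. Theory Related Fields 177 (2020).
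\bibitem{BHY} P. Bourgade, J. Huang, H.-T. Yau, \emph{Eigenvector statistics of sparse random matrices}, Electron. J. Probab. 22 (2017).
\bibitem{BYY} P. Bourgade, H.-T. Yau, J. Yin, \emph{Local circular law for random matrices}, Probab. Theory Related Fields 159 (2014).
\bibitem{CM} J. T. Chalker, B. Mehlig, \emph{Eigenvector statistics in non-Hermitian random matrix ensembles}, Phys. Rev. Lett. 81 (1998).
\bibitem{Cha} S. Chatterjee, \emph{Superconcentration and Related Topics}, Springer, 2014.
\bibitem{CEK} G. Cipolloni, L. Erd\H os, O. Kolupaiev, \emph{The non-Hermitian minor process}, arXiv:2605.21265.
\bibitem{CESX} G. Cipolloni, L. Erd\H os, D. Schr\"oder, Y. Xu, \emph{On the rightmost eigenvalue of non-Hermitian random matrices}, Ann. Probab. 51 (2023); arXiv:2206.04448.
\bibitem{CEXr} G. Cipolloni, L. Erd\H os, Y. Xu, \emph{Precise asymptotics for the spectral radius of a large random matrix}, J. Math. Phys. 65 (2024).
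\bibitem{CEXg} G. Cipolloni, L. Erd\H os, Y. Xu, \emph{Universality of extremal eigenvalues of large random matrices}, arXiv:2312.08325.
\bibitem{CEXo} G. Cipolloni, L. Erd\H os, Y. Xu, \emph{Optimal decay of eigenvector overlap for non-Hermitian random matrices}, arXiv:2411.16572.
\bibitem{DY} S. Dubova, K. Yang, \emph{Bulk universality for complex eigenvalues of real non-symmetric random matrices with iid entries}, arXiv:2402.10197.
\bibitem{Gin} \emph{Dynamics and noise sensitivity of the spectral radius of the complex Ginibre ensemble}, arXiv:2612.21398.
\bibitem{FL} Y. V. Fyodorov, B. Lacroix-A-Chez-Toine, \emph{Parametric correlations in non-Hermitian quantum chaos: random matrix approach}, arXiv:2606.20824.
\bibitem{KY} A. Knowles, J. Yin, \emph{Anisotropic local laws for random matrices}, Probab. Theory Related Fields 169 (2017).
\bibitem{LLM} B. Landon, P. Lopatto, J. Marcinek, \emph{Comparison theorem for some extremal eigenvalue statistics}, Ann. Probab. 48 (2020).
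\bibitem{MO} A. Maltsev, M. Osman, \emph{Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries}, arXiv:2310.11429.
\bibitem{vSW1} P. von Soosten, S. Warzel, \emph{Non-ergodic delocalization in the Rosenzweig--Porter model}, Lett. Math. Phys. 109 (2019).
\bibitem{vSW2} P. von Soosten, S. Warzel, \emph{Random characteristics for Wigner matrices}, Electron. Commun. Probab. 24 (2019).
\bibitem{TV} T. Tao, V. Vu, \emph{Smooth analysis of the condition number and the least singular value}, Math. Comp. 79 (2010).
\bibitem{ZK} X. Zhu, D. Kunisky, \emph{Generalized noise sensitivity of eigenvectors: All eigenvectors, inhomogeneous variance profiles, and dependent resampling}, arXiv:2602.15994.
\end{thebibliography}

\end{document}
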